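# The Number of Fibre Sums Needed to Stabilise Torus Fibrations Over $S^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torus fibrations over the $2$-sphere with the same type of singularities acquire Hurwitz equivalent monodromies after enough fibre sums with the rational elliptic surface. We prove that at most $2+\sum\log_2|\mathrm{trace}|$ fibre sums are needed, where the sum runs over the non-simple singular fibres, and that one suffices when all singular fibres are simple. The first bound is optimal up to a constant factor, already for three singular fibres. In particular, no stabilising fibration is universal.

**Contents.** 1. Introduction. 2. Pictures and Hurwitz equivalence. 3. Stabilisation for arbitrary singularities. 4. Failure of short stabilisations.

## 1 Introduction

A *torus fibration* is a continuous map $f$ from a closed oriented $4$-manifold to $S^2$ that is a torus bundle away from finitely many branch points. A distinguished system of loops around these points gives a *global monodromy* of $f$: a tuple $(g_1,\ldots,g_n)$ in $\mathrm{SL}(2,\mathbb Z)$ with product $I$. It is well defined up to simultaneous conjugation and the *elementary transformations*
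$$(\ldots,g_i,g_{i+1},\ldots)\longleftrightarrow(\ldots,g_{i+1},g_{i+1}^{-1}g_ig_{i+1},\ldots).$$
Tuples related by elementary transformations are *Hurwitz equivalent*, written $\sim$. The *type* $\mathcal O(f)$ is the multi-set of conjugacy classes of the $g_i$. Sums over a type always count multiplicities.

Set $L=\begin{bmatrix}1&0\\1&1\end{bmatrix}$ and $R=\begin{bmatrix}1&1\\0&1\end{bmatrix}$. Let $f^L_{12k}$ be the Lefschetz fibration with global monodromy $(L,R^{-1})^{6k}$. It is the fibre sum, or *direct sum*, of $k$ rational elliptic surfaces.

**Definition.** The *stabilisation number* $s(\mathcal O)$ is the least $k\ge0$ such that the global monodromies of the direct sums $f\oplus f^L_{12k}$ with $\mathcal O(f)=\mathcal O$ all lie in one Hurwitz class.

**Question.** Is $s(\mathcal O)$ bounded? If not, how fast can it grow?

Moishezon and Livné [Moi77] proved that $s(\mathcal O)=0$ for Lefschetz fibrations, and Orevkov [Ore14] gave extensions to quasipositive $3$-braids. In contrast, Degtyarev [Deg11] found exponentially large families of inequivalent elliptic surfaces of a common type, each having one fibre $I_v$ or $I_v^*$ and otherwise only nodal singular fibres. Kharlamov and Kulikov [KK03, Theorem 1.1] proved a stable equivalence theorem in braid groups, in which the number of stabilisations depends on the two factorisations. Auroux [Aur05] gave a stable classification of Lefschetz fibrations of higher genus.

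The closest earlier work is by Zhang [Zha23]. He calls a conjugacy class *simple* if it has trace $0,\pm1,\pm3$ or contains $\pm L^{\pm1}$. We count $\pm I$ as simple too. His Theorem A gives a stabilising Lefschetz fibration for every type. Its number of branch points is at least the total length of the non-simple classes as words in $L$ and $R$. For simple types, his Theorems B and C give $s(\mathcal O)\le1$ if the traces $\pm3$ are absent, and $s(\mathcal O)\le5$ in general.

### Upper bounds

Up to sign, a class $C$ of infinite order is represented by a unique cyclic word in $L$ and $R$. Let $\ell(C)$ be its length. Put $\ell(C)=1$ for trace $0$, and $\ell(C)=0$ for the other classes of finite order. If $C$ is hyperbolic, its word is $R^{j_1}L^{k_1}\cdots R^{j_m}L^{k_m}$ with positive exponents, and we put $m(C)=m$. Otherwise $m(C)=0$. Finally, set
$$h(\mathcal O)=\sum_{C\in\mathcal O\text{ non-simple}}\log_2|\mathrm{trace}\,C|,\qquad \chi(\mathcal O)=\sum_{C\in\mathcal O,\ \ell(C)\ge1}\Big(1-\frac{\ell(C)}2\Big).$$

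**Theorem A.** *Let $C_1,\ldots,C_p$ be the non-simple members of a type $\mathcal O$. Then*
$$s(\mathcal O)\ \le\ 2+\lfloor p/2\rfloor+\sum_{i=1}^p m(C_i)\ \le\ 2+h(\mathcal O).$$

The first bound does not involve the exponents $j_i,k_i$, nor the exponent of a parabolic class.

**Theorem B.** *Let $\mathcal O$ be a type.*

1. *If $k\ge1$ and $\chi(\mathcal O)+6k\ge3$, then $s(\mathcal O)\le k$. In particular, $f^L_{12}$ stabilises every type made of simple classes and the classes of $\pm L^{\pm2}$.*
2. *If the class of $L$ occurs at least $6+\sum\ell(C)$ times, where $C$ runs over the other members of $\mathcal O$, then $s(\mathcal O)=0$.*

Thus $12$ branch points can replace the $60$ in [Zha23, Theorem C]. The Kodaira fibres $I_v$ and $I_v^*$ have monodromies $L^v$ and $-L^v$, and the others have monodromy of finite order. This gives the following consequence.

**Corollary 1.** *Let $\mathcal O$ be the type of an elliptic surface over $\mathbb{CP}^1$ without multiple fibres, with $p$ fibres of type $I_v$ or $I_v^*$, $v\ge2$. Then $s(\mathcal O)\le2+\lfloor p/2\rfloor$. If no fibre has $v\ge3$, then $s(\mathcal O)\le1$.*

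For example, each of Degtyarev's families collapses to a single Hurwitz class after two stabilisations.

### Non-existence of a universal stabilisation

**Theorem C.** *There is a constant $c>0$ with the following property. For every sufficiently large $t$, there are torus fibrations $f_1,f_2$ with three branch points and a common type $\mathcal O$, with $h(\mathcal O)\le t$, such that for every torus fibration $f_0$ satisfying*
$$\sum_{C\in\mathcal O(f_0)}\max\{1,\ell(C)\}\le ct,$$
*no global monodromy of a direct sum $f_1\oplus f_0$ is Hurwitz equivalent to one of a direct sum $f_2\oplus f_0$.*

**Corollary 2.** *No torus fibration, Lefschetz or not, stabilises all types. Moreover, for large $t$,*
$$\frac{c}{12}\,t\ \le\ \max\{s(\mathcal O):h(\mathcal O)\le t\}\ \le\ t+2.$$

Three is the least possible number of branch points in Theorem C. With fewer, the type determines the monodromy up to conjugation, so $s(\mathcal O)\le1$.

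We do not determine the best constant in Corollary 2. Our examples have hyperbolic monodromies, and we do not know whether $s$ is bounded on the types of elliptic surfaces.

The proofs use pictures over a free product, a classical tool (see [How89]). They are a form of Kamada's charts [Kam07], which were applied to Lefschetz fibrations in [KMMW05, EHKT15]. Matchings of letters in free groups play a similar role in [MP19]. Conjugating a factor by part of the stabilising tuple is an idea from [KK03], and the removal of ears in Subsection 3.1 is familiar from [CC73]. The count in Subsection 4.2 is in the spirit of [CW13].

## 2 Pictures and Hurwitz equivalence

### 2.1 Elementary transformations

Let $\Gamma=\mathrm{PSL}(2,\mathbb Z)=\langle a,b\mid a^3=b^2=1\rangle$, where $a=\begin{bmatrix}0&1\\-1&1\end{bmatrix}$ and $b=\begin{bmatrix}0&-1\\1&0\end{bmatrix}$. In $\Gamma$ we have
$$L=ab,\qquad R=a^{-1}b=bL^{-1}b,\qquad bL^{\pm1}b=L^{\mp1}bL^{\mp1}.\tag{1}$$
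The subgroup $P=\langle L\rangle$ is the centraliser of each of its non-trivial elements, and distinct powers of $L$ are not conjugate.

Our tuples in $\Gamma$ are *coloured*. Each entry carries a colour that follows it under elementary transformations, and entries of equal colour are conjugate. The *type* is the multi-set of colours.

A tuple in $\mathrm{SL}(2,\mathbb Z)$ projects to a tuple in $\Gamma$, which we colour by the conjugacy classes in $\mathrm{SL}(2,\mathbb Z)$. Nothing is lost, because $g$ and $-g$ are never conjugate. Entries $\pm I$ can be set aside, so we assume there are none. A *twist* is an entry coloured by the class of $L$.

We write $\bullet$ for concatenation, $U^n$ for $n$ copies of $U$, and $U^z=z^{-1}Uz$ for $z\in\Gamma$. A tuple is *closed* if its product is $1$. Blocks $U,V$ with products $u,v$ move like single entries:
$$U\bullet V\sim V\bullet U^v\sim V^{u^{-1}}\bullet U.\tag{2}$$
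In particular, a closed block can be moved anywhere without changing any entry.

Consider the tuples of twists
$$D=(ab,ba),\qquad N=D^3=(ab,ba,ab)\bullet(ba,ab,ba).$$
The entries of $D$ generate $\Gamma$, and their product is $a^{-1}$. The tuple $N$ is closed, and each of its two displayed halves has product $b$.

**Lemma 2.1.1.**

(a) *If $U$ is closed and $V$ generates $\Gamma$, then $U\bullet V\sim U^z\bullet V$ for all $z\in\Gamma$.*

(b) *If $U$ is closed and generates $\Gamma$, then $U\sim U^z$ for all $z\in\Gamma$.*

(c) *If the product of $U$ lies in $P$, then $U\bullet N\sim U^z\bullet N$ for all $z\in P$.*

(d) *Suppose that $U\bullet(g)\sim U'\bullet(g)$ are closed and that $g$ has a colour of its own. Then $U\sim U'^z$ for some $z$ commuting with $g$.*

*Proof.* Parts (a) and (b) are standard [KK03, Zha23]. For (a), place $U$ before an entry $g$ of $V$, use $U\bullet(g)\sim(g)\bullet U^g$, and move $U^g$ back. For (b), cyclic permutations of a closed tuple are Hurwitz equivalences. Moreover, if $(g)\bullet W$ is closed, then (2) gives $(g)\bullet W\sim(g)\bullet W^g$.

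For (c), the tuple $N$ begins with $L$, and $U\bullet(L)\sim(L)\bullet U^L\sim U^L\bullet(L)$.

For (d), read the other entries cyclically, starting after $g$. By (2), an elementary transformation changes this reading only by elementary transformations and a simultaneous conjugation. Comparing products shows that the final conjugator commutes with $g$. ∎

A global monodromy of $f\oplus f_0$ is Hurwitz equivalent to a concatenation of global monodromies of $f$ and $f_0$. By (b), we have $s(\mathcal O)\le k$ as soon as the tuples $X\bullet N^{2k}$, with $X$ closed of type $\mathcal O$, are all Hurwitz equivalent.

### 2.2 Pictures

Each non-trivial class of $\Gamma$ has a reduced cyclic word: $a^{\pm1}$, $b$, or $a^{e_1}b\cdots a^{e_\ell}b$ with $e_i=\pm1$. This word contains exactly $\ell$ letters $b$.

**Definition 2.2.1.** A *picture* consists of:

- disjoint coloured discs in $S^2$, called *vertices*, whose exterior is denoted by $\Sigma$;
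- a compact $1$-manifold $E$ properly embedded in $\Sigma$, made of arcs, called *edges*, and *circles*;
- a $1$-chain $\eta$ in $\Sigma\setminus E$ with coefficients in $\mathbb Z/3$ and boundary in $\partial\Sigma$.

A generic path reads $b$ when it crosses $E$, and $a^j$ when it crosses $\eta$ with intersection number $j$. The boundary of each vertex is required to read the reduced cyclic word of its colour.

Reading defines a homomorphism $\pi_1(\Sigma)\to\Gamma$. So a picture represents a closed tuple up to Hurwitz equivalence and simultaneous conjugation. We call this its *class*.

A vertex has degree $\ell$. The components of $\Sigma\setminus E$ are *regions*, and those of $\partial\Sigma\setminus E$ are *corners*. The *label* of a corner is the exponent of $a$ read there. Only a vertex with word $b$ has a corner labelled $0$. Since the labels are the coefficients of $\partial\eta$,
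$$\text{the labels in each region sum to }0\text{ in }\mathbb Z/3.\tag{3}$$

The following *moves* preserve the class:

- applying an orientation-preserving homeomorphism;
- changing $\eta$ by a homology inside a region;
- inserting or deleting a small empty circle;
- a *bridge move*.

Here a *bridge* is an embedded arc with ends on $E$, interior in a region, and intersection number $0$ with $\eta$. The bridge move clears $\eta$ off this arc by a homology and then surgers $E$ along it. It destroys at most two edges.

**Lemma 2.2.2.** *Every closed tuple has a picture. Two pictures of the same class are related by moves.*

*Proof.* Write the entries as $u_iw_iu_i^{-1}$ with $w_i$ cyclically reduced. Join a base point to the vertices by disjoint arcs, and write $u_i$ along the $i$-th arc. Cutting $\Sigma$ along these arcs gives a disc whose boundary word is trivial in $\Gamma$.

If this word contains $b$, it has a subword $bcb$ in which $c$ is a word in $a$ equal to $1$. Join these two letters $b$ by an arc, delete the subword, and repeat. In each resulting piece of the disc the exponents of $a$ sum to $0$, so $\eta$ exists.

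Now take two pictures of the same class. After a homeomorphism, one system of arcs gives conjugate tuples in both. Adding small circles of $E$ or $\eta$ around the base point makes the tuples equal. The two elements read along the $i$-th arc then differ by an element of the centraliser of $w_i$. This centraliser is generated by the shortest period of $w_i$, so rotating the vertex makes the two elements equal.

Bridge moves and homologies along the arcs make their words reduced. After that, the two pictures may be assumed to agree on the boundary of the cut disc.

An outermost arc of $E$ in the first cut disc cuts off an interval that reads $1$. A bridge move parallel to this interval creates the same arc in the second picture. Set this arc aside and repeat. Finally, delete the remaining circles, innermost first. The two chains are now homologous, because the pieces of the cut disc are discs. ∎

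### 2.3 Forests and the proof of Theorem B

The vertices and edges of a picture form a plane graph. By a *tree* we mean a component that is a tree with at least one edge. A picture of $X$ has at least $\chi(X)$ trees, since $\chi(X)$ is the Euler characteristic of the graph without its isolated vertices.

A tree is *charged* if its labels have non-zero sum. An uncharged tree represents a closed block. A *dumbbell* is a tree formed by two twists. It is charged and represents a conjugate of $D$.

**Lemma 2.3.1.** *Suppose that a charged tree borders a region $\rho$. Then adding any $1$-cycle in $\rho$ to $\eta$ preserves the class. In particular, any arc in $\rho$ joining points of $E$ on different boundary components of $\rho$ can be made a bridge.*

*Proof.* A Dehn twist along a simple closed curve $\lambda\subset\rho$ fixes $E$ and changes $\eta$ by $\pm(\eta\cdot\lambda)\lambda$. Since $\rho$ is planar, adding cycles does not change $\eta\cdot\lambda$. So any multiple of $\lambda$ can be added when $\eta\cdot\lambda\ne0$.

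This applies to the curve $\lambda_0$ around the charged tree. For any other boundary curve $\lambda$, it applies either to $\lambda$ or to a band sum of $\lambda$ and $\lambda_0$. The boundary curves generate $H_1(\rho;\mathbb Z/3)$, which proves the first claim. For the second, add a multiple of the boundary curve at one end of the arc. ∎

**Proposition 2.3.2.** *Let $X,X'$ be closed tuples of the same type, with $\chi\ge3$. If each has a picture containing a dumbbell, then $X\sim X'$.*

*Proof.* Fix a dumbbell $\Delta$ in each picture.

**Step 1.** We reduce to a single region. Choose a tree $T\ne\Delta$. If $T$ is uncharged, erase it and redraw it beside $\Delta$. This moves and conjugates a closed block, so it preserves the class by Lemma 2.1.1(a). In either case, the region $\rho$ around $T$ is now bordered by a charged tree.

If there are other regions, some edge or circle $e$ separates $\rho$ from one of them. Then $e$ lies in no tree. Lemma 2.3.1 allows a bridge move between $e$ and an edge of $T$. The bridge does not disconnect $\rho$, and the move joins $\rho$ to the region across $e$.

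Repeating this leaves one region. The picture is then a forest without circles, and it has at least two trees besides $\Delta$.

**Step 2.** Identify the vertices of the two pictures, respecting colours, words and $\Delta$. Each forest is now a pairing of the same set of half-edges. Ignore $\Delta$ and the isolated vertices.

A *switch* takes edges $\{h_1,h_2\}$ and $\{h_3,h_4\}$ in different trees and replaces them with $\{h_1,h_3\}$ and $\{h_2,h_4\}$. The result is again a forest. By Lemma 2.3.1, every switch is realised by a bridge move between suitable sides of the two edges.

We show by induction that switches turn the first forest into the second. This is clear if all vertices are leaves. Otherwise, the second forest joins the half-edge $h$ of some leaf to a half-edge $h'$ at a vertex of degree at least $2$.

Suppose that $h$ and $h'$ are not joined in the first forest. If they lie in the same tree, switch the edge at $h$ with an edge of another tree, which puts them in different trees. One further switch joins them. Now delete the leaf and $h'$ from both forests. The number of trees is unchanged, and the induction applies.

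**Step 3.** Plane forests with the same pairing and the same cyclic orders at the vertices differ by a homeomorphism of $S^2$. The two chains $\eta$ then differ by a cycle, so the classes agree by Lemma 2.3.1. Lemma 2.1.1(b) removes the simultaneous conjugation. ∎

*Proof of Theorem B.* For $k\ge1$, the tuple $X\bullet N^{2k}$ has a picture containing a dumbbell, and its value of $\chi$ is $\chi(\mathcal O)+6k$. This proves (1), since the classes listed there have $\ell\le2$.

In (2) we have $\chi(\mathcal O)\ge3$. The twists outnumber the half-edges at all other vertices, so every picture contains a dumbbell. ∎

We also need a version for tuples that are not closed.

**Corollary 2.3.3.** *Let $Y,Y'$ be tuples of simple entries with the same type and the same product $L^r$. If $|r|\le8+2\chi(Y)$, then $Y\bullet N^2\sim Y'\bullet N^2$.*

*Proof.* We have $\chi(Y)\ge0$, so Proposition 2.3.2 covers $r=0$. Otherwise, append $L^{-r}$, with a new colour, to $Y\bullet N^2$ and to $Y'\bullet N^2$. The resulting closed tuples have $\chi=\chi(Y)+7-|r|/2\ge3$, so they are equivalent. Lemma 2.1.1(d) gives $Y\bullet N^2\sim(Y'\bullet N^2)^z$ with $z\in P$. Parts (b) and (c) of that lemma remove $z$. ∎

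## 3 Stabilisation for arbitrary singularities

We shall gather the non-simple entries into a block with product in $P$. The remaining entries then trace a closed path in the Farey graph. We first show that two stabilisations suffice to rearrange such a path, whatever its length.

### 3.1 Polygons in the Farey graph

The vertices of the Farey graph are the cosets $gP$. Two of them, $gP$ and $g'P$, are adjacent when $g^{-1}g'\in PbP$. The neighbours of $o=P$ are the vertices $[j]=L^jbP$, $j\in\mathbb Z$.

A *step* is an element of $PbP$, that is, a matrix with upper right entry $\pm1$. It has a unique expression $L^\alpha bL^\beta$, and we call $\alpha+\beta$ its *weight*. Steps of equal weight are conjugate under $P$. The simple steps have the following weights.

| class in $\Gamma$ | $b$ | $a^{\pm1}$ | $L^{\pm1}$ | $LR$ |
|---|---|---|---|---|
| weight | $0$ | $\pm1$ | $\mp2$ | $3$ or $-3$ |

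**Definition 3.1.1.** A *polygon* is a tuple $(y_1,\ldots,y_n)$ of simple steps with product in $P$. A *window* is a block of consecutive entries whose product is a step. Its weight is the weight of that product.

A polygon traces the closed path $o,\ y_1P,\ y_1y_2P,\ldots,o$. We *decorate* each edge with the colour and weight of the corresponding entry. The decorated path determines the entries one after another.

Windows are the subpaths with adjacent endpoints. Suppose that a window is replaced by one with the same endpoints and with weight larger by $\delta$. Its product is then multiplied on the right by $L^\delta$. Hence
$$\text{each later entry }y\text{ becomes }L^{-\delta}yL^{\delta},\text{ and the total product is multiplied by }L^\delta.\tag{4}$$

**Lemma 3.1.2.** *Let $Y,Y'$ be polygons with the same type and product, whose decorated paths differ only in $j$ disjoint windows, where $j\in\{1,2\}$. Let $r$ be the sum of the weights of these windows in $Y$. If $|r|\le8+3j$, then $Y\bullet N^4\sim Y'\bullet N^4$.*

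*Proof.* Let the first window $U$ have product $L^\alpha bL^\beta$. Conjugate one copy of $N$ into $B'\bullet B''$, where both halves have product $L^\alpha bL^{-\alpha}$, and place it just before $U$. The block $B''\bullet U$ has product $L^{\alpha+\beta}$. Move this block unchanged to the end of the polygon, using (2).

Do the same in $Y'$. By (4), what is left behind does not depend on the contents of the window. Repeat with the second window, if there is one. We obtain
$$Y\bullet N^j\sim V\bullet W,\qquad Y'\bullet N^j\sim V\bullet W'$$
with the same $V$. So $W$ and $W'$ have the same type and the same product $L^r$. They consist of simple entries and contain at least $3j$ twists, so $2\chi(W)\ge3j$. Corollary 2.3.3 applies, using two of the remaining copies of $N$. ∎

The copies of $N$ are restored at the end of this lemma. We may therefore apply it any number of times at no further cost.

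**Proposition 3.1.3.** *Let $Y,Y'$ be tuples of simple entries lying in $P\cup PbP$, with the same type and the same product $L^r$. Then $Y\bullet N^4\sim Y'\bullet N^4$.*

*Proof.* If one of the tuples contains no step, it consists of at least $|r|$ entries $L^{\pm1}$, and Corollary 2.3.3 applies.

Otherwise, note that conjugating $L^{\pm1}$ by a step gives a step, by (1). Moving each entry $L^{\pm1}$ past a neighbouring step, we may assume that $Y$ and $Y'$ are polygons.

For consecutive steps $L^\alpha bL^\beta$ and $L^{\alpha'}bL^{\beta'}$, of weights $c$ and $c'$, call $q=\beta+\alpha'$ the *turn* between them. It depends only on the path.

- If $q=0$, the path backtracks, and the product of the two steps is $L^{c+c'}$.
- If $q=\pm1$, the two steps form an *ear*. By (1), this is a window of weight $c+c'-3q$.

The turn of the ear $o,[j+q],[j]$ is $q$.

A *fan* is a polygon whose path is $o,[j_1],\ldots,[j_{n-1}],o$, with all increments $j_{i+1}-j_i$ equal to $\pm1$. If its weights are $c_1,\ldots,c_n$, collapsing the ears from the left shows that
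$$r=c_1+\cdots+c_n+3(j_{n-1}-j_1).\tag{5}$$

**Step 1.** We turn any polygon into a fan. Write its path as $o,[j_1],\ldots,[j_s]$ followed by a *tail* from $[j_s]$ to $o$. Initially $s=1$.

Suppose that the tail has at least two edges. Then one of its interior turns satisfies $|q|\le1$. Indeed, if all $|q_i|\ge2$, the upper right entry of $bL^{q_1}b\cdots L^{q_i}b$ has absolute value at least $i+1$, by the recurrence $x_i=\pm q_ix_{i-1}-x_{i-2}$. This is impossible, because the product of the tail is a step.

If the tail has an ear with turn $q$, replace it with a single edge, and replace the first edge $o,[j_1]$ with $o,[j_1+q],[j_1]$. Transfer the spare decoration to the new ear.

If the tail has a backtrack, this forms a window together with a neighbouring edge of the tail. Delete the backtrack, and replace the first edge with $o,[j_1],[j_1+1],[j_1]$. Transfer the two spare decorations to the new backtrack.

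In both cases the sum of the weights of the two windows is unchanged and has absolute value at most $12$. By (4) the product is unchanged, so Lemma 3.1.2 applies. The tail gets shorter each time, and we end with a fan.

**Step 2.** We compare fans. Lemma 3.1.2 permits the following operations.

1. Change the decorations of two edges, preserving the type and the sum of the weights.
2. Replace $[j],[j+1],[j]$ with $[j],[j-1],[j]$, or conversely. Together with the preceding edge, this is a window whose weight has absolute value at most $9$.
3. If the first edge has weight $-3$ and the first increment is $+1$, change them to $+3$ and $-1$, keeping $j_2$ fixed. The first ear keeps its weight $c_2$.

Operations 1 and 2 permute the decorations and the increments arbitrarily. Suppose that $Y$ has more edges of weight $-3$ than $Y'$. By (5) it also has more increments $+1$, so we can arrange to apply operation 3.

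We may therefore assume that the two fans have the same weights. By (5) they then have the same increments up to order. After operations 1 and 2, they differ only by a common translation of the $j_i$. This is a conjugation by an element of $P$, which Lemma 2.1.1(c) removes. ∎

### 3.2 Reduction to a polygon and the proof of Theorem A

In the next three lemmas, $X$ is a closed tuple with at least one *marked* entry. Each marked entry has a colour of its own and is conjugate to a non-trivial element of $P$. All other entries are simple. Thus an unmarked vertex has degree at most $2$, and if its degree is $2$, its labels are $1$ and $-1$.

**Lemma 3.2.1.** *We have $X\bullet N\sim X'\bullet N$, where $X'$ has a picture without circles in which every component with no marked vertex is a path or an isolated vertex.*

*Proof.* Erasing a circle conjugates the closed block inside it. This is allowed by Lemma 2.1.1(a).

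Any other unwanted component is a cycle $K$ of vertices of degree $2$. Let $\rho$ be the region next to $K$ on a side containing a marked vertex. Then $\rho$ is bordered by another component $K'$ that either contains a marked vertex or is such a cycle.

Both $K$ and $K'$ have a corner in $\rho$ with non-zero label. Call these labels $e$ and $e'$. Join the two corners by an arc, and slide each end onto the edge just before or just after its corner. The four resulting arcs meet $\eta$ with intersection numbers
$$i,\quad i\pm e,\quad i\pm e',\quad i\pm e\pm e'$$
for some fixed choice of signs. These numbers cover $\mathbb Z/3$, so one of the arcs is a bridge. The bridge move splices $K$ into an edge of $K'$, and reduces the number of unwanted cycles. ∎

**Lemma 3.2.2.** *If $X$ has at least two marked entries, then $X\bullet N^2\sim X'\bullet N$, where $X'$ has two adjacent marked entries lying in $P$.*

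*Proof.* Take a picture as in Lemma 3.2.1. We claim that two marked vertices border a common region.

If some component contains two marked vertices, follow one side of a shortest path between distinct marked vertices. Its interior vertices have degree $2$, so this side lies in a single region. Otherwise, each marked vertex lies on every boundary walk of its component. The unmarked components do not separate $S^2$, so two marked components border a common region. This proves the claim.

Read from a point of a corner, the word of a marked vertex is a conjugate of an element of $P$ by a power of $a$. Choose the base point in the common region. Up to simultaneous conjugation, which one copy of $N$ permits, the tuple then begins with $(L^r,\ a^jL^{r'}a^{-j})$.

Place the other copy of $N=D^3$ after these two entries. By (2), for $i=0,1,2$, we have
$$(g)\bullet D^i\sim D^i\bullet(g')\sim(g')\bullet(D^i)^{g'},\qquad g'=a^iga^{-i}.$$
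Apply this to the second entry, with $i\equiv-j\pmod3$. ∎

**Lemma 3.2.3.** *Suppose that $X$ has exactly one marked entry, conjugate to $L^M$. Then $X\bullet N\sim(L^M)\bullet Y\bullet N$, where all entries of $Y$ lie in $P\cup PbP$.*

*Proof.* Take a picture as in Lemma 3.2.1, with marked vertex $v$. Every region has a corner at $v$. Join $v$ to an end of each other component, by disjoint arcs missing $E$.

All unmarked vertices now lie on disjoint paths issuing from $v$. Running alongside these paths gives disjoint arcs from corners of $v$ to all other vertices, again missing $E$. Take a base point on the boundary of $v$, at the start of the word $L^M$. The arcs, preceded by parts of that boundary, give a distinguished system of loops.

Every initial segment of the word $L^M$ lies in $P\langle a\rangle$. So each unmarked entry is conjugate under $P$ to $a^jwa^{-j}$, for some $j\in\mathbb Z/3$ and
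$$w\in\{a^{\pm1},\ L,\ R,\ LR,\ RL,\ b\}.$$

Up to sign, the upper right entries of the three conjugates $a^jwa^{-j}$ are the values of the quadratic form $\det(u,wu)$ at $u=(0,1),(1,0),(1,1)$. Up to sign, these forms are as follows.

| $w$ | $a^{\pm1}$ | $L$ | $R$ | $LR$ | $RL$ | $b$ |
|---|---|---|---|---|---|---|
| form | $x^2-xy+y^2$ | $x^2$ | $y^2$ | $x^2+xy-y^2$ | $x^2-xy-y^2$ | $x^2+y^2$ |

All the values are $0$ or $\pm1$, except for $w=b$ and a single value of $j$. It remains to avoid this value at the leaves with word $b$.

Suppose that such a leaf lies in the component of $v$. We may run along either side of the path leading to it. The labels on this path sum to $0$, so both sides read the same power of $a$. The two sides start just before and just after one letter $b$ of $L^M$. Of the two corresponding initial segments, one lies in $P$ and the other in $Pa$. So the two sides give different values of $j$, and one of them is good.

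Suppose instead that the leaf lies in another component, which is a path. Adding to $\eta$ the curve around this path shifts $j$ by the same unit at all its vertices. If the path is charged, this preserves the class by Lemma 2.3.1. If not, it conjugates a closed block, which Lemma 2.1.1(a) allows. The path has two leaves and there are three shifts, so one shift is good. ∎

*Proof of Theorem A.* By Theorem B we may assume $p\ge1$. Let $X$ be closed of type $\mathcal O$, and add
$$2\sum_i m(C_i)+(p-1)+4$$
copies of $N$. This number is at most twice the first bound in the theorem.

**Step 1.** We make the non-simple entries parabolic. By (1), a hyperbolic class $C_i$ with $m=m(C_i)$ has a representative
$$g_i=\prod_{n=1}^{m}bL^{-j_n}bL^{k_n}=b_1\cdots b_{2m}L^{r_i},$$
where the $b_n$ are conjugates of $b$.

For each $n$, fix a conjugate $B_n'\bullet B_n''$ of $N$ whose halves both have product $b_n$. Insert the first of these just before $g_i$, the second just before $B_1''$, and so on. This creates the block
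$$U_i=B''_{2m}\bullet\cdots\bullet B''_1\bullet(g_i),$$
with product $L^{r_i}$. For a parabolic class $C_i$, put $U_i=(L^{r_i})$ with the appropriate exponent.

The block $U_i$ depends only on $C_i$. Conjugating this construction, we use $2\sum m(C_i)$ copies of $N$ to place each non-simple entry of $X$ in a conjugate of the corresponding $U_i$.

**Step 2.** We gather these blocks. A *cluster* is a concatenation of conjugates of some of the $U_i$ whose products all lie in one conjugate of $P$. Initially there are $p$ clusters.

A cluster with trivial product can be conjugated and attached to any other, by Lemma 2.1.1(a). If no cluster has trivial product, regard the clusters as marked entries and merge two of them by Lemma 3.2.2. In either case, we count one copy of $N$ among the ordinary simple entries from then on.

After $p-1$ mergers there is a single cluster, with product conjugate to $L^M$, where $M=\sum r_i$. Four copies of $N$ remain.

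**Step 3.** If $M\ne0$, apply Lemma 3.2.3 with the cluster as the marked entry. If $M=0$, conjugate the cluster by Lemma 2.1.1(a). In both cases we arrange that all its blocks have products in $P$.

Put the blocks in order using (2). The $i$-th block is then $U_i^z$, where $z\in P$ or $r_i=0$. Lemma 2.1.1(c) or (a) replaces it with $U_i$. We have reached
$$U_1\bullet\cdots\bullet U_p\bullet Y\bullet N^4.$$
The tuple $Y$ has simple entries, product $L^{-M}$, and a type determined by $\mathcal O$. The Hurwitz class of $Y\bullet N^4$ is therefore determined by $\mathcal O$. This follows from Proposition 3.1.3 if $M\ne0$, and from Corollary 2.3.3 if $M=0$. The first inequality is proved.

For the second, it suffices to check that $m(C)+\frac12\le\log_2|\mathrm{trace}\,C|$ for non-simple $C$. If $m=0$, the absolute trace is $2$. If $m=1$, it is at least $4$. If $m\ge2$, it is at least
$$\mathrm{trace}\,(RL)^m>\Big(\frac{3+\sqrt5}2\Big)^m>2^{m+1/2}.\qquad∎$$

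## 4 Failure of short stabilisations

### 4.1 Two triples of the same type

Let $d$ be a large even integer. For signs $e_1,\ldots,e_{2d-2}\in\{\pm1\}$, to be chosen later, put
$$\xi=ba^{e_1}b\cdots a^{e_{d-1}}b,\qquad \zeta=ba^{e_d}b\cdots a^{e_{2d-2}}b.$$
Let $u_1,\ldots,u_4$ be the four words $a^{\pm1}ba^{\pm1}$, and set $x=u_1\xi u_2^{-1}$ and $y=u_3\zeta u_4^{-1}$. Define
$$X_1=(xy^{-1},\ y^2x,\ x^{-1}y^{-1}x^{-1}),\qquad X_2=(xy^{-1},\ yxy,\ y^{-1}x^{-2}).$$
After lifting $x$ and $y$ to $\mathrm{SL}(2,\mathbb Z)$, both triples have product $I$, and their corresponding entries are conjugate.

For $i\ne j$, the reduced form of $u_i^{-1}u_j$ begins and ends with $a^{\pm1}$ and has at most two letters $b$. So the three reduced cyclic words consist of eight intact copies of $\xi^{\pm1},\zeta^{\pm1}$, called *segments*, separated by eight short *junctions*.

We name the segments as follows, with a bar for an inverse:
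$$X_1=(x_1\bar y_1,\ y_2y_3x_2,\ \bar x_3\bar y_4\bar x_4),\qquad X_2=(x_1\bar y_1,\ y_3x_2y_2,\ \bar y_4\bar x_4\bar x_3).$$
Number the letters $b$ of $\xi$ and of $\zeta$ from $1$ to $d$. Every segment inherits this numbering, which runs backwards in the barred segments.

We consider pictures with three *large* vertices carrying these words, and possibly other vertices. An edge is *aligned* if it joins equally numbered letters in mutually inverse segments. It is *of the first kind* if its pair of segments is one of
$$x_1\bar x_4,\qquad x_2\bar x_3,\qquad y_2\bar y_1,\qquad y_3\bar y_4,\tag{6}$$
and *of the second kind* otherwise.

The pairs (6) are those that cancel in the free reduction of the product of $X_1$. The other four pairs cancel in that of $X_2$. Let $Z$ be any closed tuple. Following these cancellations in the construction of Lemma 2.2.2 gives a picture of $X_1\bullet Z$ with $4d$ edges of the first kind. It also gives a picture of $X_2\bullet Z$ with $4d$ edges of the second kind.

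**Lemma 4.1.1.** *A picture with more than $7d/2$ edges of the first kind has no edge of the second kind.*

*Proof.* Each pair in (6) carries more than $d/2$ aligned edges. So it carries one numbered at most $d/2$ and one numbered above $d/2$.

Choose any one aligned edge for each pair. With the large vertices, these four edges form a connected plane graph. Tracing its boundary walks shows that it has three faces, which contain the following junctions:
$$F_1:\ x_1|\bar y_1,\ \ y_2|y_3,\ \ \bar y_4|\bar x_4;\qquad F_2:\ \bar y_1|x_1,\ \ x_2|y_2,\ \ \bar x_4|\bar x_3;\qquad F_3:\ y_3|x_2,\ \ \bar x_3|\bar y_4.$$
The remaining letters of the segments are therefore located as follows.

| segments | $x_1,\bar x_4$ | $x_2,\bar x_3$ | $y_2,\bar y_1$ | $y_3,\bar y_4$ |
|---|---|---|---|---|
| numbered below the chosen edge | $F_2$ | $F_3$ | $F_2$ | $F_1$ |
| numbered above the chosen edge | $F_1$ | $F_2$ | $F_1$ | $F_3$ |

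Suppose that there is an edge of the second kind, with number $i$. It joins the first two columns or the last two. Choose the four edges in the half of $\{1,\ldots,d\}$ that does not contain $i$. Then its two ends belong to the same row of the table, and hence to different faces. This is impossible. ∎

### 4.2 Generic words

The *size* $\nu$ of such a picture is the sum of $\max\{1,\ell\}$ over the vertices that are not large.

**Lemma 4.2.1.** *There is an $\varepsilon\in(0,1)$ such that, for all large $d$, the signs can be chosen with the following properties.*

(a) *The three cyclic words are pairwise distinct, and none has a non-trivial rotational symmetry.*

(b) *Every picture of size $\nu\le\varepsilon d$ has at least $15d/4$ aligned edges.*

*Proof.* Choose the signs independently and uniformly. We use one estimate twice. Consider $n$ equations $e_i=\pm e_j$ with $i\ne j$, in which each variable occurs at most four times. Their graph has a spanning forest with at least $n/4$ edges. So they hold simultaneously with probability at most $2^{-n/4}$.

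(a) Suppose that $\xi$ or $\zeta^{-1}$ occurs in one of the cyclic words at a position other than its own segments. This occurrence overlaps some segment in at least $d/3$ signs. Each overlap gives an equation as above, or an impossible equation $e_i=-e_i$. There are $O(d)$ positions, so with probability tending to $1$ there is no such occurrence.

In that case the numbers of occurrences of $(\xi,\zeta^{-1})$ in the three words are $(1,1)$, $(1,0)$ and $(0,1)$. This implies (a).

(b) Call an edge *inner* if both its ends lie in segments. The junctions contain at most $16$ letters $b$, so there are at least $4d-(\nu+16)/2$ inner edges.

Two inner edges are *neighbours* if they bound a rectangle in $\Sigma$ together with two corners inside segments. By (3), these two corners have opposite labels. A *strip* is a maximal chain of inner edges in which consecutive edges are neighbours. It pairs two disjoint intervals of letters, reversing their order. Either all its edges are aligned or none is.

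*There are at most $3\nu+19$ strips.* No edge between large vertices cuts a disc off $\Sigma$. Indeed, an innermost such edge would cut off a single corner with non-zero label, contradicting (3).

These edges are thus disjoint essential arcs on a sphere with at most $\nu+3$ punctures. By Euler's formula they form at most $3\nu+3$ parallel families. Within a family, a strip begins either at the first edge or at an edge ending on one of the $16$ extreme letters of the segments. This proves the bound.

*A failure of (b) imposes many equations.* Suppose that fewer than $15d/4$ edges are aligned. For small $\varepsilon$ and large $d$, there are $r\le4\varepsilon d$ unaligned strips, and they contain at least
$$d/4-(\nu+16)/2-(3\nu+19)\ \ge\ d/5$$
rectangles.

Each rectangle gives an equation between the signs at its two corners. Suppose that both corners carried the same variable. If the two segments were mutually inverse, the strip would be aligned. Otherwise the equation would read $2e_i=0$ in $\mathbb Z/3$, which is impossible. So the two variables are distinct.

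Each variable occurs at exactly four corners. Hence a prescribed system of such strips is compatible with the signs with probability at most $2^{-d/20}$.

*There are few systems of strips.* The $2r$ intervals can be chosen in at most $\binom{8d}{2r}^2$ ways. Their pairing is realised by disjoint arcs outside three discs. Connect these discs by two further arcs that avoid the pairing. There are $O(d^4)$ ways to attach them, and they turn the pairing into a non-crossing pairing on one circle. There are at most $4^r$ such pairings.

The number of systems is therefore at most
$$\sum_{r\le4\varepsilon d}O(d^4)\,4^r\binom{8d}{2r}^2\ \le\ 2^{d/40},$$
provided that $\varepsilon$ is a small enough constant and $d$ is large. So (b) fails with probability at most $2^{-d/40}$. ∎

### 4.3 Proof of Theorem C

Choose the signs as in Lemma 4.2.1. We first realise $X_1$ and $X_2$ as global monodromies of torus fibrations $f_1$ and $f_2$. Write each entry as a product of conjugates of $L$, and take the resulting Lefschetz fibration, as in [Zha23, Subsection 2.3]. Then collapse three disjoint discs in the base, each containing the critical values that belong to one entry.

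The three cyclic words have total length at most $8d+16$. A product of $\ell$ matrices $L$ and $R$ has trace at most $2^{\ell+1}$. Hence $h(\mathcal O)\le8d+19$.

Let $Z,Z'$ be closed tuples of the same type, with $\sum\max\{1,\ell\}\le\varepsilon d$. Suppose that $X_1\bullet Z\sim X_2\bullet Z'$. By Lemma 2.2.2, the two pictures constructed in Subsection 4.1 are related by moves.

The large vertices are distinguished from the others by their degrees. By Lemma 4.2.1(a), their cyclic words determine the segments and the numbering. So the two kinds of aligned edges are well defined throughout the sequence of moves.

We claim that every picture in the sequence has at least $15d/4$ edges of the first kind. The first picture has $4d$. If the claim holds before a move, then afterwards there are at least $15d/4-2>7d/2$ such edges. By Lemma 4.1.1, there is then no edge of the second kind. Lemma 4.2.1(b) restores the bound $15d/4$, which proves the claim.

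The last picture has no edge of the first kind, a contradiction.

Given a large $t$, take the largest even $d$ with $8d+19\le t$. The theorem then holds with $c=\varepsilon/9$. ∎
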